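# Berwald rigidity in nonpositive curvature and the Finsler Cartan–Hadamard inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every closed Finsler manifold with nonpositive flag curvature and constant S-curvature is a Berwald space. This answers a question posed by Z. Shen in 2003. More generally, a complete Finsler manifold of nonpositive flag curvature is Berwald if and only if its S-curvature vanishes and its tangent norms satisfy a nondegeneracy condition at infinity. As an application, we show that the sharp isoperimetric inequality passes from Riemannian Hadamard manifolds to all simply connected Finsler manifolds in this class.

## 1. Introduction

Throughout, $(M,F)$ is a connected Finsler manifold of dimension $n\ge2$. The metric is smooth and strongly convex on $TM_0=TM\setminus0$ and need not be reversible. "Complete" means forward and backward complete. We write $\mathbf K$ for the flag curvature and $\mathbf S$ for the S-curvature of the Busemann–Hausdorff measure $\operatorname{vol}_F$.

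The conditions $\mathbf K\le0$ and $\mathbf S=0$ give the Laplacian and volume comparison theorems their Riemannian form. They are therefore standard hypotheses in analysis on Finsler–Hadamard manifolds. Farkas, Kristály and Varga [FKV] use them to study Hardy inequalities and Poisson equations, but their full rigidity theorem needs the stronger assumption that $F$ is *Berwald*, meaning that its geodesic spray is quadratic. Berwald spaces were classified by Szabó [Sz]. It is natural to ask whether the class $\{\mathbf K\le0,\ \mathbf S=0\}$ contains anything else.

### Previous results

- Akbar-Zadeh [AZ] proved that a closed Finsler manifold is Riemannian if $\mathbf K=-1$, and locally Minkowskian if $\mathbf K=0$.
- Shen [Sh] studied closed manifolds with constant S-curvature. He proved that they are Riemannian if $\mathbf K<0$, and that their mean Landsberg curvature vanishes if $\mathbf K\le0$. He asked whether they must be Berwald when $\mathbf K\le 0$, and showed that this holds for surfaces.
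- García, Gomes and Ruggiero [GGR] proved that a closed real-analytic Finsler manifold without conjugate points and with constant S-curvature is Riemannian, provided it has continuous Green bundles and a hyperbolic closed geodesic.
- Closed Landsberg manifolds of dimension at least three were recently shown to be Berwald by Mao–Zhou and Li–Mao–Zhou; see [LL]. These results need the whole Landsberg tensor to vanish, whereas Shen's theorem controls only its trace.

To my knowledge, Shen's question has remained open for every $n\ge3$.

### New results

Let $C$ be the Cartan tensor, $\partial$ the vertical derivative, and $\Phi_t$ the geodesic flow. Norms are taken with the fundamental tensor. Consider the following condition.

> $(*)$ For each $z$ in a dense subset of $TM_0$ there is a set $\Theta_z\subset\mathbb R$, unbounded above and below, such that $\sup_{t\in\Theta_z}|\partial^\ell C|(\Phi_tz)<\infty$ for every $\ell\ge0$.

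**Theorem A.** *A complete Finsler manifold with $\mathbf K\le0$ is Berwald if and only if $\mathbf S=0$ and $(*)$ holds. In particular, $F$ is Berwald in each of the following cases.*

1. *$M$ is closed, $\mathbf K\le0$, and $\mathbf S=cF$ for a constant $c$.*
2. *$M$ is complete, $\mathbf K\le0$, $\mathbf S=0$, and $M$ has finite volume or a cocompact isometry group. This includes the homogeneous case.*

The "only if" part is standard, since parallel transport in a Berwald space is a linear isometry. In case 1 the distortion is bounded, so $c=0$. Compactness or cocompactness gives $(*)$ at once. For finite volume, $\mathbf S=0$ says that the flow preserves $\sigma(x)^2dx\,dy$, where $\operatorname{vol}_F=\sigma\,dx$. Poincaré recurrence then gives $(*)$.

Completeness and the curvature sign are both needed. There are non-Berwald incomplete metrics with $\mathbf K=\mathbf S=0$, and non-Berwald metrics on $S^3$ with $\mathbf K=1$ and $\mathbf S=0$; see [Sh]. I do not know whether $(*)$ can be omitted, or replaced by the uniform convexity assumption $l_F>0$ of [FKV].

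For a compact set $A$, put $A_t=\{x:d_F(A,x)\le t\}$. Let $\omega_n$ be the volume of the Euclidean unit ball. Write $\mathrm{CH}(d)$ for the assertion that the sharp Euclidean isoperimetric inequality holds on all *Riemannian* Hadamard $d$-manifolds.

**Theorem B.** *Let $(M,F)$ be complete and simply connected, with $\mathbf K\le0$, $\mathbf S=0$ and $(*)$. Assume $\mathrm{CH}(d)$ for $2\le d\le n$. Then every nonempty compact set $A$ satisfies*
$$\operatorname{vol}_F(A_t)^{1/n}\ge \operatorname{vol}_F(A)^{1/n}+\omega_n^{1/n}\,t\qquad(t>0).\tag{1}$$

The assertion $\mathrm{CH}(d)$ is classical for $d\le4$ [We, Kl, Cr]. Proofs appear in the 2026 preprints [CGW] for $d\le9$ and [OA] for all $d$. With these, (1) holds in every dimension. Theorem A does not depend on them. Equality holds in (1) for balls in Minkowski spaces. The condition $\mathbf K\le0$ alone does not give (1) on forward complete manifolds, as the Funk metric shows [Kr].

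### Outline

We start from Shen's observation that the mean Cartan torsion is a Jacobi field. We extend it to a calculus of first integrals and parallel Jacobi fields (§2), in the spirit of Riemannian rank rigidity [BBS]. A regular level set of the first integrals then behaves like an isoparametric submanifold of each tangent space (§§3–4). This lets us solve an optimal transport problem in the same way in all tangent spaces. The Hessian of the potential at the origin is a Riemannian metric whose spray agrees with that of $F$ on an open set (§5). Unique continuation finishes the proof (§6).

## 2. First integrals and parallel Jacobi fields

In §§2–6 we assume completeness, $\mathbf K\le0$, $\mathbf S=0$ and $(*)$.

Put $H=F^2/2$, $g=\partial^2H$, $2C=\partial g$ and $\tau=\frac12\log\det g-\log\sigma$. The spray is $X=y^i\partial_{x^i}-2G^i\partial_{y^i}$, and $\mathbf S=X\tau$. The subscripts $\cdot k$ and $|k$ denote vertical and horizontal Berwald derivatives. We write
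$$\dot T=T_{|k}y^k,\qquad \delta_k=\partial_{x^k}-G^i_{\cdot k}\partial_{y^i},\qquad \delta y^i=dy^i+G^i_{\cdot k}dx^k.$$
The Jacobi endomorphism $R$ is $g$-symmetric and nonpositive. We use the standard identities [Sh2]
$$\delta_kH=0,\quad \dot g=0,\quad (T_{\cdot k})^{\textstyle\cdot}=(\dot T)_{\cdot k}-T_{|k},\quad [\delta_k,\delta_l]=-\tfrac13(R^i_{k\cdot l}-R^i_{l\cdot k})\partial_{y^i}.\tag{2}$$

The flow-invariant vector fields along an orbit are $J^i\delta_i+\dot J^i\partial_{y^i}$, where $\ddot J+RJ=0$. Since $\frac12(|J|^2)''=|\dot J|^2-\langle RJ,J\rangle\ge0$, we have:

> (J) A Jacobi field bounded on $\Theta_z$ satisfies $\dot J=0$ and $RJ=0$.

Call a smooth Finsler tensor field on $TM_0$ *tame* if it and each of its vertical derivatives are bounded on each set $\{\Phi_tz:t\in\Theta_z\}$. No homogeneity is required. By $(*)$, tame fields are closed under products, metric contractions and $\partial$. Define
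$$\mathcal A=\{\text{tame functions }\varphi:X\varphi=0\},\qquad \mathcal P=\{\text{tame covector fields }\eta:\dot\eta=0,\ \eta\circ R=0\}.$$
Then $H,\tau\in\mathcal A$, because $\partial\tau$ is the trace of $C$. Also $\langle\eta,\eta'\rangle\in\mathcal A$ for $\eta,\eta'\in\mathcal P$.

**Lemma 1.** *Let $\varphi\in\mathcal A$ and $\eta,\eta'\in\mathcal P$. Put $m_{ij}=\eta_{i\cdot j}$ and $\zeta=\eta'^{\,\sharp}$.*

(a) *$\delta_k\varphi=0$ and $\partial\varphi\in\mathcal P$.*

(b) *The covector fields $m_{ij}\zeta^j$, $m_{ji}\zeta^j$ and $C(\eta^\sharp,\zeta,\cdot)$ belong to $\mathcal P$.*

(c) *The coefficients of the characteristic polynomial of $g^{-1}m$ belong to $\mathcal A$.*

*Proof.* All the fields are tame. By continuity it suffices to check the equations along the orbits in $(*)$. We work in a parallel orthonormal frame.

(a) The quantity $(\delta_k\varphi)J^k+\varphi_{\cdot k}\dot J^k$ is constant for every Jacobi field $J$. Hence $\delta\varphi=-(\partial\varphi)^{\textstyle\cdot}$, and $\partial\varphi$ is a Jacobi field. Apply (J).

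(b) The one-form $\theta=\eta_i\,\delta y^i$ is flow-invariant. By (2), $\eta_{i|j}=-\dot m_{ij}$. Differentiating $\eta_iR^i_k=0$ gives $\eta_iR^i_{k\cdot l}=-m_{il}R^i_k$. Thus, with
$$a=m-m^T,\qquad \omega=\tfrac13(m^TR-Rm),$$
the value of $d\theta$ on two invariant fields is
$$-\langle\dot J_1,a\dot J_2\rangle+\langle\dot J_1,\dot mJ_2\rangle-\langle\dot J_2,\dot mJ_1\rangle+\langle J_1,\omega J_2\rangle .$$
This is constant for all Jacobi fields $J_1,J_2$. Differentiating, we obtain
$$\ddot m+aR+\omega=0,\qquad \dot\omega=R\dot m-\dot m^TR.\tag{3}$$

Put $\xi=m\zeta$. Since $\dot\zeta=0$ and $R\zeta=0$, equations (3) give
$$\ddot\xi=\tfrac13R\xi,\qquad \xi'''=-R\dot\xi .$$
Hence $(|\xi|^2)'''=6\langle\dot\xi,\ddot\xi\rangle+2\langle\xi,\xi'''\rangle=0$. So $|\xi|^2$ is a polynomial bounded on $\Theta_z$, and is constant. Therefore $u=|\dot\xi|^2$ satisfies
$$u=-\tfrac13\langle R\xi,\xi\rangle,\qquad \dot u=2\langle\dot\xi,\ddot\xi\rangle=\tfrac23\langle R\xi,\dot\xi\rangle,\qquad \ddot u=2|\ddot\xi|^2-2\langle R\dot\xi,\dot\xi\rangle .$$
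The Cauchy–Schwarz inequalities for $g$ and for $-R$ give
$$u\ddot u\ge\tfrac12\dot u^2+\tfrac32\dot u^2=2\dot u^2.$$
Thus $u$ is convex, and $1/u$ is concave where $u>0$. If $u$ were nonconstant, $1/u$ would be a positive concave function tending to zero along a half-line. This is impossible, so $u$ is constant. Then $\ddot\xi=0$, hence $R\xi=0$, hence $u=0$. This proves $m\zeta\in\mathcal P$.

Transposing the first equation of (3) now shows that $m^T\zeta$ is a Jacobi field, so (J) applies. Finally, with $m'=\partial\eta'$,
$$2C(\eta^\sharp,\zeta,\cdot)=m^T\zeta+m'^T\eta^\sharp-\partial\langle\eta,\eta'\rangle\in\mathcal P .$$

(c) Let $\alpha=\eta_idx^i$ and $\alpha_0=H_{\cdot i}dx^i$. Then
$$\Phi_t^*\alpha=\alpha+t\theta,\qquad (d\alpha)^n=\det(g^{-1}m)\,(d\alpha_0)^n.$$
The symplectic form $d\alpha_0$ is invariant, so $\det(g^{-1}m)$ is polynomial in $t$ along each orbit. Being tame, it is constant. Replace $\eta$ by $\eta+\lambda\,\partial H$ to obtain (c). ∎

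## 3. A regular level set

### The level set and its frames

Let $k$ be the maximum of $\dim\{\eta(z):\eta\in\mathcal P\}$. Among the points where it is attained, choose $z_0$ maximizing $r=\dim\{\partial\varphi(z_0):\varphi\in\mathcal A\}$. Choose $\eta^1,\dots,\eta^k\in\mathcal P$ and $\varphi_1=H,\varphi_2,\dots,\varphi_r\in\mathcal A$ giving bases of these spaces at $z_0$. From now on write $\varphi=(\varphi_1,\dots,\varphi_r)$.

Let $U$ be the open set where the Gram determinants of the $\eta^\alpha$ and of the $\partial\varphi_j$ are positive. Both determinants lie in $\mathcal A$. Call a function on $U$ *basic* if it is locally a smooth function of $\varphi$. By maximality and Lemma 1(a), every element of $\mathcal A$ is basic. Every element of $\mathcal P$ is a combination of the $\eta^\alpha$ on $U$, and the coefficients are basic because inner products of elements of $\mathcal P$ lie in $\mathcal A$.

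Let $\mathcal M$ be the component of $U\cap\{\varphi=\varphi(z_0)\}$ through $z_0$. Basic functions, including the Gram determinants, are constant on $\mathcal M$. Hence $\mathcal M$ is a submanifold that is closed as a subset of $\{H=H(z_0)\}$. By Lemma 1(a), horizontal lifts starting in $\mathcal M$ stay in it. So $\mathcal M\to M$ is a proper surjective submersion.

For $z\in U$ put
$$\mathcal N(z)=\operatorname{span}\{\eta^\alpha(z)^\sharp\},\qquad \mathcal T(z)=\mathcal N(z)^\perp=\bigcap_\alpha\ker\eta^\alpha(z).$$
For $b,c\in\mathbb R^k$ put $P_c=\sum c_\alpha\eta^\alpha$. Define $Y_b\in\mathcal N$ by requiring $P_c(Y_b)=c\cdot b$ for all $c$.

Write $\partial_e$ for the ordinary directional derivative within a tangent space of $M$. The first and third assertions of Lemma 1(b) show that
$$\partial_{Y_v}Y_b=Y_{L_vb},\qquad \partial_{Y_v}P_c=-P_{L_v^Tc},\tag{4}$$
where the matrices $L_v$ are linear in $v$ and have basic entries. The second assertion shows that $\partial_eP_c$ annihilates $\mathcal N$ when $e\in\mathcal T$. Hence there are endomorphisms $A_c,B_b$ of $\mathcal T$, linear in $c$ and $b$, with
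$$\partial_eP_c=g(A_ce,\cdot),\qquad \partial_eY_b=B_be\qquad(e\in\mathcal T).\tag{5}$$
Since $\partial H\in\mathcal P$, there are constants $b_0,c_0$ with $Y_{b_0}(z)=z$ and $P_{c_0}(z)=\partial H(z)$ on $\mathcal M$. Viewed as a space of vertical vectors, $\mathcal T$ is tangent to $\mathcal M$. Therefore $B_{b_0}=A_{c_0}=\mathrm{Id}$ on $\mathcal M$.

**Lemma 2.** *The homogeneous polynomials $\rho(b)=\det B_b(z)$ and $\rho^*(c)=\det A_c(z)$ do not depend on $z\in\mathcal M$. Moreover, for $z\in\mathcal M$ near any given point of $\mathcal M$ and $b$ near $b_0$, the value $\varphi(Y_b(z))$ depends only on $b$.*

*Proof.* The endomorphism $g^{-1}\partial P_c$ preserves $\mathcal N$ and $\mathcal T$. It has a basic matrix on $\mathcal N$ and equals $A_c$ on $\mathcal T$. So Lemma 1(c) gives the assertion about $\rho^*$.

For small $v$, solve the following system, with $w$ in the tangent space containing $z$ and $E\in GL(k)$:
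$$w'=Y_{Ev}(w),\qquad E'=-L_{Ev}(w)E,\qquad w(0)=z,\quad E(0)=\mathrm{Id}.$$
By (4), $Y_{Eb}(w)=Y_b(z)$ and $P_{E^{-T}c}(w)=P_c(z)$ for all $b,c$. In particular $w(t)=Y_{b_0+tv}(z)$. The pair $(\varphi(w),E)$ satisfies a closed system of ordinary differential equations, because the coefficients are basic. Its initial value is independent of $z$.

Thus, for $b=b_0+v$ and $w=Y_b(z)$, both $\varphi(w)$ and $E$ depend only on $b$. It follows that $\partial H(w)=P_{c(b)}(z)$ for some function $c(b)$. Differentiating in $z$ along $\mathcal T$ gives
$$g_w(B_be,\cdot)=g_z(A_{c(b)}e,\cdot).$$
The splitting $\mathcal N\oplus\mathcal T$ is the same at $z$ and $w$, and is orthogonal for both $g_z$ and $g_w$. The matrices of these two metrics on $\mathcal N$, in the frame $Y(z)$, depend only on $b$. Therefore
$$e^{2\tau(w)-2\tau(z)}\det B_b(z)=(\text{a function of }b)\cdot\rho^*(c(b)).$$
Since $\tau$ is basic, $\det B_b(z)$ is locally constant in $z$ for $b$ near $b_0$. It is polynomial in $b$ and $\mathcal M$ is connected, so the lemma follows. ∎

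### A compact group

Fix $x\in M$, put $V=T_xM$, and let $\mathcal L$ be a component of $\mathcal M\cap V$. It is a compact connected submanifold of $V$, and
$$T_z\mathcal L=\mathcal T(z)\oplus\{Y_v(z):v\in\mathfrak t\},\qquad \mathfrak t=\{v:\partial\varphi(Y_v)=0\}.$$
The subspace $\mathfrak t$ and the matrices $L_v$ are constant on $\mathcal M$.

Let $\Lambda\subset GL(k)$ be the closure of the group generated by the matrices $\exp L_v$, $v\in\mathfrak t$. Integrating (4) along the fields $Y_v$ on $\mathcal L$ and passing to limits, we find for $\kappa\in\Lambda$ that $z\kappa:=Y_{\kappa b_0}(z)$ lies in $\mathcal L$ and
$$Y_b(z\kappa)=Y_{\kappa b}(z),\qquad P_c(z\kappa)=P_{\kappa^{-T}c}(z).\tag{6}$$
The frames over $\mathcal L$ form a compact set, so $\Lambda$ is compact. It is connected and acts freely on $\mathcal L$. The orbit of $z$ lies in $\mathcal N(z)$, so its tangent space is $\{Y_v(z):v\in\mathfrak t\}$.

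Differentiating (6) along $\mathcal T$ shows that $\kappa$ multiplies each of $\rho,\rho^*$ by a scalar. Continuous real characters of a compact connected group are trivial. Hence both polynomials are invariant, where $\kappa$ acts on $c$ by $\kappa^{-T}$.

We obtain proper smooth maps from the associated vector bundles, whose total spaces have dimension $n$:
$$\Psi:\mathcal L\times_\Lambda\mathbb R^k\to V,\quad [z,b]\mapsto Y_b(z),\qquad\quad \Psi^*:\mathcal L\times_\Lambda\mathbb R^k\to V^*,\quad [z,c]\mapsto P_c(z).$$
On the tangent spaces $\mathcal T(z)\oplus\mathbb R^k$, their differentials are
$$d\Psi(e,b')=B_be+Y_{b'}(z),\qquad d\Psi^*(e,c')=g(A_ce,\cdot)+P_{c'}(z).\tag{7}$$

Because $\tau$ is constant on $\mathcal L$, the inner products $g_z$, $z\in\mathcal L$, all define the same Lebesgue measure on $V$, and likewise on $V^*$. The Gram matrix of the frame $Y$ is constant, $\det\kappa=1$, and $\det B_{\kappa b_0}=1$. It follows that the $g$-volume on $\mathcal T$ descends to $\mathcal L/\Lambda$. Let $\nu$ be the $\Lambda$-invariant probability measure on $\mathcal L$ that projects to a multiple of this volume. By (7):

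> (V) With respect to this volume on $\mathcal L/\Lambda$ and Lebesgue measure on the fibres, the Jacobians of $\Psi$ and $\Psi^*$ are nonzero constant multiples of $\rho(b)$ and $\rho^*(c)$.

### Height functions and duality

Call $(b,c)$ *balanced* if $c\cdot L_vb=0$ for all $v\in\mathfrak t$. By (4) and (5), this says that $z$ is a critical point on $\mathcal L$ of
$$z'\mapsto\langle P_c(z),Y_b(z')\rangle,\qquad\text{or equivalently of}\qquad z'\mapsto\langle P_c(z'),Y_b(z)\rangle.$$
In that case $\langle P_c,dY_b\rangle$ vanishes identically on $\mathcal L$. Differentiating it shows that the Hessian of either function, restricted to $\mathcal T(z)$, is
$$-g(A_c\,\cdot\,,B_b\,\cdot\,).\tag{8}$$
In particular, $A_c$ is symmetric when $(b_0,c)$ is balanced. Every class $[z,c]$ has such a representative, obtained by maximizing $c\cdot\kappa b_0$ over $\kappa\in\Lambda$.

The structure just described is symmetric under the exchange
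$$(V,H,\mathcal L,Y,P,B,A)\longleftrightarrow(V^*,H^*,\partial H(\mathcal L),P,Y,A,B),$$
where $H^*$ is the Legendre dual of $H$. We call this exchange *duality*.

## 4. One chamber fills the tangent space

Let $\mathcal C$ be the component of $\{\rho\ne0\}$ containing $b_0$. Let $\mathcal C^*$ be the component of $\{\rho^*\neq0\}$ containing $c_0$. These are $\Lambda$-invariant open cones, independent of $x$.

**Lemma 3.** *The map $\Psi^*$ sends $\overline{\mathcal Y}=\mathcal L\times_\Lambda\overline{\mathcal C^*}$ onto $V^*$. Each point of $\mathcal Y=\mathcal L\times_\Lambda\mathcal C^*$ is the only point of $\overline{\mathcal Y}$ in its fibre, and $\Psi^*(\mathcal Y)$ is open and of full measure. The same statements hold for $\Psi$ and $\mathcal C$.*

*Proof.* By duality it suffices to treat $\Psi^*$, which is a local diffeomorphism on $\mathcal Y$.

*Step 1: an exceptional set.* Let $W=\{\rho^*=0,\ d\rho^*=0\}$. We claim that $c\in W$ if and only if $\dim\ker A_c(z)\ge2$. The "if" part is linear algebra. For the converse, this dimension is the corank of $d\Psi^*$, so we may change the representative and assume that $(b_0,c)$ is balanced. Then $A_c$ is symmetric, and $\rho^*(c+tc_0)=\det(A_c+t)$ vanishes at $t=0$ to order exactly $\dim\ker A_c$.

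The real algebraic set $W$ is a finite union of $\Lambda$-invariant submanifolds of dimension at most $k-1$. Over each of them, $\Psi^*$ has rank at most $(n-k-2)+(k-1)=n-3$. By Sard's theorem in Hausdorff form [Fe, 3.4.3], the closed set
$$Z=\Psi^*(\mathcal L\times_\Lambda W)$$
has Hausdorff dimension at most $n-3$, and is empty if $n=2$. Hence $V^*\setminus Z$ is connected and simply connected: a generic small translate of a piecewise linear path or disc misses $Z$.

*Step 2: the boundary collapses along circles.* Let $\mathcal Y_1=\mathcal L\times_\Lambda(\partial\mathcal C^*\setminus W)$. Then $\mathcal Y\cup\mathcal Y_1$ is a manifold with boundary $\mathcal Y_1$ and defining function $\rho^*$. On $\mathcal Y_1$, the kernel of $d\Psi^*$ is the line $\ker A_c$, which is tangent to $\mathcal Y_1$. So $\Psi^*|_{\mathcal Y_1}$ has constant rank $n-2$.

For $q\notin Z$, the fibre over $q$ therefore meets $\mathcal Y_1$ in a compact one-manifold. Let $\gamma$ be one of its circles. The local image of $\mathcal Y_1$ at a point of $\gamma$ is a germ $\Sigma$ of an $(n-2)$-manifold at $q$. This germ is locally constant along $\gamma$, hence constant.

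Choose coordinates at $q$ in which $\Sigma=\mathbb R^{n-2}\times\{0\}$. Near $\gamma$ we can write $\Psi^*=(\Psi_1,\rho^*\beta)$, with $\beta$ smooth and $\mathbb R^2$-valued. Since $d\Psi^*$ has rank $n-1$, the vector $\beta$ does not vanish on $\gamma$. In polar coordinates the map becomes
$$\widetilde\Psi=(\Psi_1,\ \rho^*|\beta|,\ \beta/|\beta|)\in\mathbb R^{n-2}\times[0,\infty)\times S^1.$$
By (V), the Jacobian of $\widetilde\Psi$ is nonzero up to the boundary. So $\widetilde\Psi$ is a local diffeomorphism, and $\beta/|\beta|:\gamma\to S^1$ is a covering.

*Step 3: this covering has degree $\pm1$.* Represent a point of $\gamma$ as $[z,c]$ with $(b_0,c)$ balanced. Let $\tilde\gamma\subset\mathcal L$ be the complete integral curve through $z$ of the line field $\ker A_c$. The map $z'\mapsto[z',c]$ sends $\tilde\gamma$ into $\gamma$.

Since $A_c$ is symmetric, the image of $d\Psi^*$ at $[z',c]$ is the annihilator of the tangent line of $\tilde\gamma$. This image also equals $T_q\Sigma\oplus\mathbb R\beta$. Hence $\tilde\gamma$ lies in the affine plane $z+\Pi$, where $\Pi\subset V$ is the annihilator of $T_q\Sigma$. Moreover, $\beta\in V^*/T_q\Sigma=\Pi^*$ is a conormal field of this plane curve.

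The curve also lies on the strictly convex hypersurface $\{H=H(z)\}$. Being complete, it is an entire plane section of that hypersurface, so it is a convex oval. Its conormal turns exactly once. This proves the claim. It follows that $\widetilde\Psi$ is a diffeomorphism from a neighbourhood of $\gamma$ onto a neighbourhood of $\{0\}\times\{0\}\times S^1$.

*Step 4: conclusion.* By Step 3 and properness, every $q\notin Z$ has a neighbourhood $O$ with the following property. The preimage of $O$ in $\overline{\mathcal Y}$ is a finite disjoint union of open sets, each mapping onto $O$ with connected fibres, namely points or circles. Thus the connected components of the fibres form a covering space of $V^*\setminus Z$.

This covering space is connected. Indeed, removing the closed set $(\Psi^*)^{-1}(Z)$, of dimension at most $n-3$, from the connected manifold $\mathcal Y$ leaves a connected set that is dense in $\overline{\mathcal Y}$. By Step 1, the covering has one sheet.

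So $\Psi^*$ is injective on $\mathcal Y\setminus(\Psi^*)^{-1}(Z)$, and the closed set $\Psi^*(\overline{\mathcal Y})$ is all of $V^*$. Suppose a point of $\mathcal Y$ shared its image with another point of $\overline{\mathcal Y}$. Since $\Psi^*$ is open on $\mathcal Y$, an open set of values would then have two preimages in $\mathcal Y$, a contradiction. Finally, the image of $\overline{\mathcal Y}\setminus\mathcal Y$ consists of critical values, so it is null. ∎

**Lemma 4.** *For $b\in\mathcal C$, $c\in\mathcal C^*$ and $z,z'\in\mathcal L$,*
$$\langle P_c(z),Y_b(z')\rangle\le\max_{\kappa\in\Lambda}\ c\cdot\kappa b.\tag{9}$$

*Proof.* By (6), it suffices to show that every maximizer $z'$ of the left side lies in $z\Lambda$.

Since $B_b$ is invertible, $P_c(z)$ annihilates $\mathcal T(z')$ at a maximizer. So $P_c(z)=P_{c'}(z')$ for some $c'$. By (8), $g(A_{c'}\cdot,B_b\cdot)\ge0$ at $z'$.

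Suppose that some $c''\in\mathcal C^*$ satisfies $g(A_{c''}\cdot,B_b\cdot)>0$ at $z'$. Then $\rho^*\neq0$ on the segment $[c'',c')$, so $c'\in\overline{\mathcal C^*}$. Lemma 3 gives $[z',c']=[z,c]$, as required.

If $b=b_0$, we can take $c''=c_0$, so this case is proved. Its dual says that, for any $b\in\mathcal C$, the function $w\mapsto\langle P_{c_0}(w),Y_b(z')\rangle$ attains its maximum at some $z'\kappa$. Put $c''=\kappa^{-T}c_0$. By (6), $z'$ maximizes $w\mapsto\langle P_{c''}(w),Y_b(z')\rangle$. So $g(A_{c''}\cdot,B_b\cdot)$ is symmetric and nonnegative at $z'$. It is nondegenerate, hence positive. This supplies $c''$ for general $b$. ∎

## 5. An invariant Riemannian metric

We use Caffarelli's regularity theorem [Ca; Fi] in the following form. *Let $D,D^*$ be bounded open convex sets in dual vector spaces. If the gradient of a convex function pushes the uniform probability measure on $D$ to that on $D^*$, then the function is smooth in $D$, with positive definite Hessian.*

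**Lemma 5.** *There is a function $q$ on $\mathcal C$, independent of $x$ and $\mathcal L$, with the following property. For every $x$ and $\mathcal L$, some positive definite quadratic form $Q$ on $T_xM$ satisfies*
$$Q(Y_b(z))=q(b)\qquad(z\in\mathcal L,\ b\in\mathcal C).$$

*Proof.* Fix $\Lambda$-invariant norms on the $b$-space and the $c$-space. Put
$$\Omega=\Big\{b\in\mathcal C:\sup_{c\in\mathcal C^*,\,|c|\le1}c\cdot b<1\Big\},$$
and define $\Omega^*$ dually. By Lemma 3, the set $\{P_c(z):z\in\mathcal L,\ c\in\overline{\mathcal C^*},\ |c|\le1\}$ is a compact neighbourhood of $0$. The interior $D$ of its polar is a bounded convex neighbourhood of $0$ in $V$. By (9), for $b\in\mathcal C$ we have $Y_b(z)\in D$ exactly when $b\in\Omega$. Define $D^*\subset V^*$ dually.

Let $\mu,\mu^*$ be the probability measures on $\Omega,\Omega^*$ with densities proportional to $\rho,\rho^*$. By Lemma 3 and (V), the maps $Y$ and $P$ push $\nu\otimes\mu$ and $\nu\otimes\mu^*$ to the uniform probability measures on $D$ and $D^*$.

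Kantorovich duality gives a coupling $\pi$ of $\mu,\mu^*$ and continuous functions $\psi,\psi^*$ on the compact sets $\overline\Omega,\overline{\Omega^*}$ such that
$$\psi(b)+\psi^*(c)\ge c\cdot b,\qquad\text{with equality $\pi$-almost everywhere.}$$
Averaging over $\Lambda$ preserves the inequality and the two integrals. So we may take $\psi,\psi^*$ invariant. The choice of $\pi,\psi,\psi^*$ does not involve $x$ or $\mathcal L$.

By Lemma 3, the formulas $u(Y_b(z))=\psi(b)$ and $u^*(P_c(z))=\psi^*(c)$ define continuous functions on open subsets of full measure in $D$ and $D^*$. By (9),
$$u(y)+u^*(p)\ge\langle p,y\rangle .$$
Equality holds almost everywhere for the image of $\nu\otimes\pi$ under $(z,b,c)\mapsto(Y_b(z),P_c(z))$. This image couples the two uniform measures.

Hence the convex function $\tilde u(y)=\sup_p\{\langle p,y\rangle-u^*(p)\}$ equals $u$ almost everywhere, and by continuity wherever $u$ is defined. Its gradient pushes one uniform measure to the other. By Caffarelli's theorem, $\tilde u$ is smooth at $0$ and $Q=\partial^2\tilde u(0)$ is positive definite. Finally,
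$$Q(Y_b(z))=\lim_{t\downarrow0}\frac{\psi(3tb)-2\psi(2tb)+\psi(tb)}{t^2},$$
and the right side depends only on $b$. ∎

Fix any $x_1\in M$ and a point $z_1\in\mathcal M$ above it. Take a neighbourhood of $z_1$ in $\mathcal M$ whose fibres over $M$ are connected. Applying Lemma 5 to the components containing these fibres gives forms $Q_x$ for $x$ near $x_1$.

The map $(z,b)\mapsto Y_b(z)\in TM$ is a submersion at $(z_1,b_0)$, and $q$ is the restriction of a quadratic polynomial. So $Q$ is smooth on an open neighbourhood of $z_1$ in $TM$. Being quadratic in the fibres, it is a smooth Riemannian metric near $x_1$.

For fixed $b$ near $b_0$, the map $z\mapsto Y_b(z)$ is an immersion near $z_1$. By Lemma 2 and equality of dimensions, its image is open in a level set of $\varphi$. The function $Q$ is constant on this image, and the fields $\delta_k$ are tangent to it. Thus $\delta_kQ=0$ near $z_1$ in $TM$. Differentiating this identity vertically and contracting with $y^k$ gives
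$$2Q_{\cdot i\cdot l}\,G^i=y^k\partial_{x^k}Q_{\cdot l}-\partial_{x^l}Q .$$
Therefore **the spray of $F$ agrees near $z_1$ with the spray of the Riemannian metric $Q$.**

## 6. Unique continuation and the end of the proof of Theorem A

Use $Q$-normal coordinates at $x_1$. On $V\setminus0$, where $V=T_{x_1}M$, put $f_k=\partial_{x^k}H(x_1,\cdot)$ and $h=y^kf_k$. Then
$$f_k=G^i_{\cdot k}H_{\cdot i},\qquad 2G^i=g^{il}(h_{\cdot l}-2f_l).$$
By §5, $G$, $f$ and $h$ vanish on a nonempty open set. The identity $\delta_k\tau=0$ reads
$$g^{ij}f_{k\cdot i\cdot j}=2\tau_{\cdot i}G^i_{\cdot k}+2\,\partial_{x^k}\log\sigma(x_1).$$
Evaluating on that open set shows that the last term is zero. Contracting with $y^k$ then gives
$$g^{ij}h_{\cdot i\cdot j}=4\tau_{\cdot i}G^i+2g^{kl}f_{k\cdot l}.$$
Let $\Delta$ be the Laplace–Beltrami operator of $(V\setminus0,g)$. On compact sets we obtain
$$|\Delta h|\lesssim|f|+|\nabla f|+|\nabla h|,\qquad |\Delta f|\lesssim|f|+|\nabla f|+|\nabla h|+|\nabla^2h|.\tag{10}$$
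Because of the term $\nabla^2h$, we need the classical Carleman estimate with two large parameters (cf. [FI]). We recall its short proof.

**The Carleman estimate.** Let $d$ be smooth near $y_0$, with $d(y_0)=0$ and $\nabla d\ne0$. Put $\vartheta=e^{\lambda d}$ and
$$\|v\|_j^2=\sum_{i\le j}\int|\nabla^iv|^2e^{2s\vartheta}.$$
Let $v$ be supported in a small fixed neighbourhood of $y_0$, inside $\{\frac12\le\vartheta\le2\}$. Then, for large $\lambda$ and $s\ge s_0(\lambda)$,
$$s\lambda^2\|v\|_1^2+s^{-1}\|v\|_2^2\lesssim\|\Delta v\|_0^2,\tag{11}$$
with a constant independent of $s$ and $\lambda$.

To see this, put $w=e^{s\vartheta}v$ and $L=\Delta+s^2|\nabla\vartheta|^2$, and let $\|\cdot\|$ be the unweighted $L^2$ norm. Splitting $e^{s\vartheta}\Delta e^{-s\vartheta}$ into its symmetric part $L$ and its skew part gives
$$\|\Delta v\|_0^2\ge\|Lw\|^2+\int\Big(4s\nabla^2\vartheta(\nabla w,\nabla w)+4s^3\nabla^2\vartheta(\nabla\vartheta,\nabla\vartheta)w^2-s(\Delta^2\vartheta)w^2\Big).$$
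The integral is at least $c_1s^3\lambda^4\|w\|^2-c_2s\lambda\|\nabla w\|^2$, with $c_1>0$. Integration by parts and the elliptic estimate give
$$s\lambda^2\|\nabla w\|^2+s^{-1}\|\nabla^2w\|^2\lesssim\|Lw\|^2+s^3\lambda^4\|w\|^2 .$$
For large $\lambda$ the negative term is absorbed, and (11) follows.

**Application.** Suppose $f\not\equiv0$. Since $V\setminus0$ is connected, some closed ball in it meets $\operatorname{supp}f$ in exactly one boundary point $y_0$. Let $d$ be a defining function of this ball, positive inside. Choose a cutoff $\chi$ equal to $1$ near $y_0$ and supported where (11) applies. Put
$$I=\|\chi f\|_1^2+\|\chi h\|_1^2.$$
Terms containing derivatives of $\chi$ are supported where $\vartheta\le1-\epsilon$, for some $\epsilon=\epsilon(\lambda)>0$. They contribute an error $\mathcal E=O_\lambda(e^{2s(1-\epsilon)})$. By (10) and (11),
$$s\lambda^2\|\chi h\|_1^2+s^{-1}\|\chi h\|_2^2\lesssim I+\mathcal E,\qquad s\lambda^2\|\chi f\|_1^2\lesssim I+\|\chi h\|_2^2+\mathcal E .$$
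Substituting the first estimate into the second gives $\lambda^2I\lesssim I+\mathcal E$. Fix $\lambda$ large and let $s\to\infty$. Then $f$ vanishes near $y_0$, a contradiction.

Thus $f\equiv0$, and $G(x_1,\cdot)\equiv0$ in these coordinates. The spray is therefore quadratic at $x_1$. Since $x_1$ was arbitrary, $F$ is Berwald. ∎

## 7. The isoperimetric inequality

**Proof of Theorem B.** By Theorem A and [Sz], there is a Riemannian metric with the same spray as $F$, whose parallel transport preserves $F$. It is complete. Its Jacobi endomorphisms are those of $F$, so it has nonpositive curvature. Its volume is a constant multiple of $\operatorname{vol}_F$.

By the theorems of de Rham and Berger–Simons [Si], $M$ is the Riemannian product of a Euclidean space, a symmetric space of noncompact type, and Hadamard manifolds whose holonomy is transitive on spheres.

*Step 1: flattening a factor with transitive holonomy.* We use Schwarz symmetrization in a product. Write $M=M'\times N^d$, where $N$ is such a factor. Parallel invariance gives $F(v,v')=F_0(v,|v'|)$ for $v\in TM'$ and $v'\in TN$. The same formula defines a parallel Finsler metric on $M'\times\mathbb R^d$, with the same ratio of Busemann–Hausdorff volume to Riemannian volume.

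Replace each nonempty slice $A^w\subset N$, $w\in M'$, by the closed centred ball in $\mathbb R^d$ of equal volume. This gives a compact set $A^\star$ with the same volume as $A$.

The slice of $A_t$ over $w'$ is the union of the Riemannian neighbourhoods $(A^w)_{r(w,w')}$, where
$$r(w,w')=\max\{s\ge0:F_0(\exp_w^{-1}w',s)\le t\}.$$
Here $w$ ranges over the points for which $A^w$ and the displayed set are nonempty. The slice of $(A^\star)_t$ has the same description, and is a union of concentric balls.

By $\mathrm{CH}(d)$ and the coarea formula, each of these balls has volume at most that of the corresponding set in $N$. Integrating in $w'$ gives
$$\operatorname{vol}_F(A_t)\ge\operatorname{vol}_F((A^\star)_t).$$
Repeating this step, we may assume that $M$ is the product of a Euclidean space and a symmetric space of noncompact type.

*Step 2: symmetric spaces.* We adapt the Knothe–Gromov argument [MS]. By the Iwasawa decomposition, $M$ is a simply connected solvable Lie group. Left translations are products of transvections, so they preserve $F$.

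Let $\mathcal B$ be the $F$-unit ball in the Lie algebra. Choose a basis $E_1,\dots,E_n$ such that $\operatorname{span}(E_{j+1},\dots,E_n)$ is an ideal in $\operatorname{span}(E_j,\dots,E_n)$. Scale it so that $\mathcal B$ has volume $\omega_n$. In the global coordinates $\exp(x_1E_1)\cdots\exp(x_nE_n)$, the left-invariant fields have the form
$$E_j=\partial_j+\sum_{i>j}a_{ji}\partial_i,$$
and $\operatorname{vol}_F=dx$. Moreover, $\operatorname{div}E=\ell(E)$ for left-invariant $E$, where $\ell=-\operatorname{tr}\operatorname{ad}$. The centroid of $\mathcal B$ is fixed by holonomy, so it lies in the Euclidean factor. Hence $\int_{\mathcal B}\ell=0$.

Let $u\ge0$ be nonzero, Lipschitz and compactly supported, and put $n'=n/(n-1)$. Let $T$ be the Knothe map from the density $u^{n'}/\int u^{n'}$ to the uniform probability measure on $\mathcal B$. Its component $T_j$ is bounded, depends only on $x_1,\dots,x_j$, and is nondecreasing in $x_j$. Also
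$$\prod_j\partial_jT_j=\frac{\omega_nu^{n'}}{\int u^{n'}}\qquad\text{a.e. on }\{u>0\}.$$
The field $E_j$ is tangent to the slices on which $x_1,\dots,x_{j-1}$ are fixed. Integrate by parts on these slices and discard the nonnegative singular part of $\partial_jT_j$. With the arithmetic–geometric mean inequality, this gives
$$\int F^*(-Du)\ge-\sum_j\int T_j\,E_ju\ge\int u\Big(\sum_j\partial_jT_j+\ell(T)\Big)\ge n\omega_n^{1/n}\|u\|_{n'}+\int(u-u^{n'})\,\ell(T).$$
In the last step we used $\int u^{n'}\ell(T)=0$.

Take $u=(1-d_F(A,\cdot)/\epsilon)_+$. The last integral tends to $0$ with $\epsilon$, because $T$ is uniformly bounded. Hence
$$\liminf_{\epsilon\downarrow0}\frac{\operatorname{vol}_F(A_\epsilon)-\operatorname{vol}_F(A)}{\epsilon}\ge n\omega_n^{1/n}\operatorname{vol}_F(A)^{1/n'} .$$
Apply this to $A_t$. The monotone function $\operatorname{vol}_F(A_t)^{1/n}$ then has derivative at least $\omega_n^{1/n}$ almost everywhere, which proves (1). ∎

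**Corollary C.** *Under the hypotheses of Theorem B, the following hold.*

(a) *For $1<p<n$ and $u\in C_c^\infty(M)$,*
$$\|F^*(Du)\|_p\ge \mathsf{AT}(p,n)\,\|u\|_{np/(n-p)},$$
*where $\mathsf{AT}(p,n)$ is the sharp Euclidean Aubin–Talenti constant.*

(b) *Let $\Omega$ be a bounded domain of volume $\omega_n\varrho^n$. Let $u$ solve the Poisson problem of [FKV] with $\mu=0$, that is, $\boldsymbol\Delta(-u)=1$ with zero boundary values. Then*
$$\int_\Omega u\,d\operatorname{vol}_F\le\frac{\omega_n\varrho^{n+2}}{n(n+2)}.$$
*Equality holds for balls in Minkowski spaces.*

*Proof.* For $0\le w\in C_c^\infty(M)$, apply (1) to the regular superlevel sets of $w$. The usual argument with the coarea formula and Hölder's inequality gives
$$\int_M F^*(-Dw)^p\ge\int_{\mathbb R^n}|\nabla w^\star|^p,$$
where $w^\star$ is the Euclidean symmetric decreasing rearrangement. This extends to compactly supported Lipschitz functions by approximation.

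For (a), apply it to $u_-$, and to $u_+$ with the reverse metric $F(x,-y)$, which satisfies the same hypotheses. Add the two Euclidean Sobolev inequalities, using $p<np/(n-p)$.

For (b), use
$$\int u=\sup_{w\ge0}\Big(2\int w-\int F^*(-Dw)^2\Big),$$
with $w$ compactly supported in $\Omega$. Rearrangement bounds this by the same quantity for the Euclidean ball of radius $\varrho$, whose solution is $(\varrho^2-|x|^2)/(2n)$. ∎
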